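\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
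\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}

\title{Picard Schemes of del Pezzo Orders\\ and Schoen Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Kulkarni, and then Lerner, found genus two curves as Picard schemes of quaternion orders on $\PP^2$ with minimal second Chern class. We treat all terminal del Pezzo orders and all second Chern classes. Every moduli space of semistable torsion free modules is irreducible. Every Picard scheme has an Abel--Jacobi map to the Prym variety of the ramification data, and the components of its general fibre are weak Fano. We then describe all Picard schemes of the order of degree three ramified on a smooth plane quartic. They are a point, a Schoen surface, a fourfold birational to the Prym variety, and rationally connected fibrations over the Prym variety. The general Schoen surface arises in this way.
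\end{abstract}

We work over $\C$. Modules are coherent left modules. The symbols $\rk E$, $c_i(E)$, $\ch E$ and $\chi(E)$ refer to the underlying sheaf on the centre, while $\Hom$, $\Ext^i$ and $\chi(E,F)=\sum(-1)^i\dim\Ext^i(E,F)$ are taken over the order.

\section{Introduction}

Line bundles on a noncommutative surface do not form a group, but they do have moduli. The aim of this paper is to say what kind of varieties these moduli spaces are when the surface is a del Pezzo order.

\begin{Def}
An {\bf order} of degree $n\geq 2$ on a smooth projective surface $Z$ is a coherent torsion free $\OO_Z$-algebra $A$ whose generic fibre is a central division algebra of dimension $n^2$. A module has {\bf rank one} if it is generically one dimensional over this division algebra. It is a {\bf line bundle} if it is also locally projective. A {\bf Picard scheme} of $A$ is the moduli space \cite{HS} of torsion free rank one modules with fixed Chern classes.
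\end{Def}

Our orders will be maximal and terminal, which is the analogue of smoothness in the minimal model program of Chan and Ingalls \cite{CI}. Such an order is ramified on a curve $D=\bigcup D_i$, and each $D_i$ comes with a cyclic cover $\tD_i\to D_i$ of some degree $e_i$. We write $P$ for the product of the Prym varieties of these covers, and put
\[K_A=K_Z+\sum(1-1/e_i)D_i .\]
The order is {\bf del Pezzo} if $-K_A$ is ample \cite{CK03}. On $\PP^2$ this happens when $D$ is a cubic, and in three {\bf exotic} cases: $(\deg D,n)=(4,2)$, $(5,2)$ and $(4,3)$.

The case $(4,2)$ was studied by Chan and Kulkarni \cite{CK11} for smooth $D$, and by Lerner \cite{Ler} for a union of two conics. They determined the Chern classes of line bundles, and showed that a Picard scheme with minimal $c_2$ is a point or a genus two curve. Shen \cite{Shen} related this curve to the derived category. Hoffmann and Reede \cite{HR} proved that Picard schemes of del Pezzo orders on $\PP^2$ are smooth and that line bundles are dense in them. Orders of type $(5,2)$ arise from cubic threefolds \cite{BMMS}. We know of no computation of a Picard scheme in the case $(4,3)$.

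Let $\M_H(v)$ be the moduli space of modules with Chern character $v$ that are Gieseker semistable for an ample divisor $H$. Our first theorem applies, with a suitable $H$, to every terminal order for which $K_A$ is not pseudoeffective.

\begin{Thm}\label{ThmA}
Let $A$ be a terminal order. Suppose that $\rk v>0$ and $K_A.H<0$, or that $A$ is del Pezzo and $v$ is the Chern character of a one dimensional module. Then $\M_H(v)$, if nonempty, is irreducible and normal. Its stable locus is smooth of dimension $1-\chi(v,v)$.
\end{Thm}

For a del Pezzo order we take $H$ proportional to $-K_A$. We call $v$ {\bf coprime} if $\rk v>0$ and every $\mu$-semistable module with the rank and first Chern class of $v$ is $\mu$-stable. This always holds in rank one. In Section \ref{SecK} we attach to each module $E$ a line bundle $f(E)$ on $\coprod\tD_i$. The resulting {\bf Abel--Jacobi map} $f$ sends $\M_H(v)$ into a translate of $P$.

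\begin{Thm}\label{ThmB}
Let $A$ be a terminal del Pezzo order, let $v$ be coprime, and suppose that $\M=\M_H(v)$ is nonempty.
\begin{itemize}
\item[(i)] Each component of a general fibre of $f:\M\to f(\M)$ has nef and big anticanonical bundle. The Stein factorisation of $f$ is the maximal rationally connected fibration of $\M$.
\item[(ii)] Points in the same fibre of $f$ have the same class in $\CH_0(\M)_\Q$.
\item[(iii)] For fixed rank and $c_1$, and $c_2$ large, the base of the fibration in (i) is an abelian variety isogenous to $P$.
\end{itemize}
\end{Thm}

In particular, if $P=0$, as happens when $D$ is a plane cubic, then all Picard schemes are weak Fano. For a general del Pezzo order we determine neither the minimal $c_2$ nor the number of components of the fibres for small $c_2$. We settle both for the remaining exotic order.

\begin{Thm}\label{ThmC}
Let $C$ be a smooth plane quartic and $\tC\to C$ a connected \'etale cyclic triple cover, with Prym fourfold $P$. Let $A$ be a maximal order on $\PP^2$ with this ramification. After a Morita equivalence, $c_1(A)=-12$ and $c_2(A)=62$. Up to twisting by powers of the canonical bimodule, the Picard schemes of $A$ are the spaces $\bPic_k$ with $c_1=-12$ and $c_2=62+k$.
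\begin{itemize}
\item[(i)] $\bPic_k$ is nonempty if and only if $k\geq0$. It is then smooth and irreducible of dimension $2k$, and line bundles are dense in it.
\item[(ii)] $\bPic_1$ is a Schoen surface, so it is minimal of general type with $K^2=16$, $q=4$ and $p_g=5$. Its Abel--Jacobi map is injective. The general Schoen surface occurs for some $\tC\to C$.
\item[(iii)] $f:\bPic_2\to P$ is birational.
\item[(iv)] For $k\geq3$ the map $f:\bPic_k\to P$ is surjective, and its general fibre is a connected weak Fano variety of dimension $2k-4$.
\end{itemize}
\end{Thm}

Schoen surfaces were found by smoothing a reducible surface, in work on the Hodge conjecture for abelian fourfolds \cite{Sch07}; see also \cite{CMR,RRS}. They play the role for the order of degree three that the genus two curve plays in \cite{CK11,Ler}.

Several of our methods have antecedents. The proof of Theorem \ref{ThmA} writes the class of a point as a Chern class, as in \cite{ES,KLS,Mar}. The application of such a formula to zero-cycles is due to Marian and Zhao \cite{MZ}. Rains \cite[\S18.6]{Rai} uses this method for projective moduli spaces of stable sheaves on noncommutative rational and ruled surfaces, a setting which overlaps with the non-exotic del Pezzo orders. We apply it to framed modules in the style of \cite{ER}, which allows strictly semistable points.

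The closest analogue of Theorem \ref{ThmB} is the theorem of Li, Lin, Pertusi and Zhao \cite{LLPZ} on Bridgeland moduli spaces in the Kuznetsov component of a cubic threefold. There the divisors restricted to a fibre are all proportional. We instead compare a family of modules with its dual family.

For Theorem \ref{ThmC} we follow Lerner's idea of linking line bundles to a moduli space of noncommutative lines that covers the dual plane. In our case this space is a special subvariety in the sense of \cite{Bea}, and is among the cycles used in \cite{Sch88} to represent Weil classes.

\subsection{Outline of the rest of the paper}
Section \ref{SecPrelim} computes the Grothendieck group of a terminal order. Theorems \ref{ThmA} and \ref{ThmB} are proved in Sections \ref{SecMod} and \ref{SecAJ}. The remaining sections concern the order of degree three. We find the minimal second Chern class in Section \ref{SecThree} and identify the surface of lines in Section \ref{SecCurves}. Section \ref{SecLink} passes from lines and conics to line bundles.

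\section{Preliminaries}\label{SecPrelim}

\subsection{Terminal orders}

We recall the local structure from \cite{CI}; see also \cite[\S1]{HR}. Let $e'$ divide $e$, let $\zeta$ be a primitive $e'$-th root of unity, and put
\[\Lambda_0=\C[[s,t]]\langle X_1,X_2\rangle/(X_1^{e'}-s,\ X_2^{e'}-t,\ X_2X_1-\zeta X_1X_2).\]
Let $\Lambda\subset M_{e/e'}(\Lambda_0)$ consist of the matrices whose entries below the diagonal lie in $X_1\Lambda_0$. A maximal order $A$ is {\bf terminal} if its completion at each point has the form $M_{n/e}(\Lambda)$. The ramification index is $e$ along $s=0$ and $e'$ along $t=0$. Such an order is locally free over $\OO_Z$ and has global dimension two. A module is locally projective if and only if it is locally free over $\OO_Z$.

The matrices in $\Lambda$ whose diagonal entries lie in $X_1\Lambda_0$ form an invertible ideal $J$, and $\Lambda/J$ is a product of $e/e'$ copies of $\C[[X_2]]$.

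Take each $\tD_i$ smooth and projective. Put $\tD=\coprod\tD_i$, and let $q:\tD\to Z$ be the natural map. By Tsen's theorem, the simple module at the generic point of $D_i$ has dimension $n/e_i$ over $\C(\tD_i)$. Choosing $A$-stable lattices gives a vector bundle $\mathcal S$ on $\tD$ with an action of $q^*A$. Its fibres $S_x$ are $A$-modules of finite length. By the description of $\Lambda/J$, every simple module supported on $D$ is some $S_x$.

Over a smooth point of $D$ the functor $J\otimes-$ permutes the simple modules cyclically. We write $J\otimes S_x=S_{\sigma x}$, so that $\sigma$ generates the Galois group of each $\tD_i$. The Prym variety is
\[P=(1-\sigma)\Pic^0\tD .\]

If $A$ is del Pezzo then $(Z,\sum(1-1/e_i)D_i)$ is a klt log del Pezzo surface, so $Z$ is rational.

\subsection{The Grothendieck group}\label{SecK}

Let $K(A)$ and $K(Z)$ be the Grothendieck groups of coherent modules, tensored with $\Q$. The exact functor $q_*(\mathcal S\otimes-)$ induces a homomorphism
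\[\iota:(\Pic\tD)_\Q\to K(A),\qquad \sum n_xx\mapsto\sum n_x[S_x].\]
In the other direction, define
\[f(E)=\det\bigl(\mathcal S^*\otimes^{L}_AE\bigr)\in\Pic\tD .\]
This is additive on exact sequences and is defined in flat families.

\begin{Lemma}\label{LemK}
\begin{itemize}
\item[(i)] Every element of $K(A)$ has the form $A\otimes V+\iota(\dd)$ with $V\in K(Z)$ and $\dd\in P_\Q$.
\item[(ii)] $f\circ\iota=1-\sigma$.
\item[(iii)] Suppose $Z$ is rational and $G\in K(A)$ has $\ch G=0$. Then $f(G)\in P_\Q$ and $G=\iota\bigl((1-\sigma)^{-1}f(G)\bigr)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Since $A$ is maximal, it has a single simple module at the generic point of $Z$ and at the generic point of each curve. By d\'evissage, $K(A)$ is spanned by $A\otimes K(Z)$ and the simple modules at closed points. At $z\notin D$ the simple module has class $\frac1n[A\otimes\C(z)]$, and the others are of the form $S_x$. At a smooth point $z$ of $D$ we have $[A\otimes\C(z)]=n\sum_{q(x)=z}[S_x]$. Hence $\iota$ maps the $\sigma$-invariant part of $(\Pic\tD)_\Q$ into $A\otimes K(Z)$. The subspace $P_\Q$ is a complement to this part.

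(ii) We may move divisors so that they lie over smooth points of $D$. For such a point $x$, let $\Pi_x$ be the projective cover of $S_x$ over the completed order. Then $S_x$ has the resolution
\[0\to \Pi_{\sigma x}\to \Pi_{\sigma x}\oplus \Pi_x\to \Pi_x ,\]
which is the Koszul complex of $t$ and the inclusion $\Pi_{\sigma x}=J\Pi_x\subset\Pi_x$. The inclusion becomes zero on tensoring with $\mathcal S^*$. This leaves homology $\C(x)$ in degree $0$ and $\C(\sigma x)$ in degree $1$.

(iii) Write $G$ as in (i). Then $\ch\iota(\dd)=0$, so $\ch V=0$, and so $V=0$ because $Z$ is rational. Now use (ii) and the fact that $1-\sigma$ is invertible on $P_\Q$.
\end{proof}

The lemma and its proof hold over any algebraically closed field of characteristic zero.

\subsection{The canonical bimodule}

The bimodule $\omega=\mathcal Hom_Z(A,\omega_Z)$ is invertible, and Serre duality reads $\Ext^i(E,F)\simeq\Ext^{2-i}(F,\omega\otimes E)^*$. We also have $K_A=K_Z-2c_1(A)/n^2$. See \cite[\S\S1, 3]{HR} for these facts.

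\begin{Lemma}\label{LemRR}
For modules $E$ and $F$ we have $\ch(\omega\otimes E)=e^{K_A}\ch E$ and
\[\chi(E,F)=\int_Z\frac{(\ch E)^\vee\,\ch F\,\td Z}{(\ch A)^\vee}.\]
\end{Lemma}
\begin{proof}
On a surface $(\ch A)^\vee=e^{-2c_1(A)/n^2}\ch A$, so $\ch\omega=e^{K_A}\ch A$. Both formulas now follow for $E=A\otimes V$, the second by Riemann--Roch on $Z$. For $E=\iota(\dd)$ with $\dd\in P_\Q$ all terms vanish, because $S_x$ varies in a flat family and $\dd$ has degree zero on each $\tD_i$. Apply Lemma \ref{LemK}(i).
\end{proof}

We record two consequences. If $T$ has finite length, then
\begin{equation}\label{EqPoint}
\chi(E,T)=\chi(T,E)=\rk E\cdot\dim T/n^2 .
\end{equation}
For any Chern characters $v$ and $w$,
\begin{equation}\label{EqSkew}
\chi(v,w)-\chi(w,v)=\frac1{n^2}K_A.\bigl(\rk w\;c_1(v)-\rk v\;c_1(w)\bigr).
\end{equation}

\begin{Lemma}\label{LemExt}
We have $\Ext^2(E,F)=0$ in each of the following cases.
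\begin{itemize}
\item[(i)] $K_A.H<0$, and $E,F$ are torsion free and $\mu$-semistable of the same slope.
\item[(ii)] $A$ is del Pezzo, and $E,F$ are semistable of dimension one with the same reduced Hilbert polynomial.
\end{itemize}
\end{Lemma}
\begin{proof}
In case (ii) let the slope be $\mu=\chi/(c_1.H)$. In both cases, tensoring with $\omega$ strictly lowers slopes, by Lemma \ref{LemRR}. A nonzero map $F\to\omega\otimes E$ would have image $\omega\otimes E'$ for some $E'\subset E$. Then $\mu(F)\leq\mu(\omega\otimes E')<\mu(E')\leq\mu(E)$, which is absurd. Apply Serre duality.
\end{proof}

\section{The Moduli Space of $A$-Modules}\label{SecMod}

In this section we assume the hypotheses of Theorem \ref{ThmA}, and we take $H$ very ample. Stability is always tested on $A$-submodules.

We use Simpson's construction \cite[Theorem 4.7]{Sim}. Let $h$ be the Hilbert polynomial of $v$, take $m\gg0$, and let $W=\C^N$ with $N=h(m)$. There is a quasi-projective scheme $R$ parametrising semistable modules $E$ with an isomorphism $W\simeq H^0(E(mH))$, and $\M=\M_H(v)$ is the good quotient of $R$ by $GL(W)$. It is projective: since $A$ is coherent, modules extend over discrete valuation rings and Langton's argument applies. For $m'\gg m$, a power of the line bundle with fibres
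\begin{equation}\label{EqAmple}
\bigl(\det H^0(E(m'H))\bigr)^{h(m)}\otimes\bigl(\det H^0(E(mH))\bigr)^{-h(m')}
\end{equation}
descends to an ample line bundle on $\M$.

By Lemma \ref{LemExt}, $R$ is smooth of dimension $N^2-\chi(v,v)$. Thus $\M$ is normal, and its stable locus is smooth of dimension $1-\chi(v,v)$. It remains to prove that $\M$ is connected.

\subsection{Framed modules}

Call a submodule of a semistable module {\bf balanced} if it is zero or has the same reduced Hilbert polynomial. Kernels and images of maps between semistable modules of class $v$ are balanced. A {\bf framing} of $E$ is a map $\alpha:A(-mH)^N\to E$ whose image lies in no proper balanced submodule. Every semistable $E$ of class $v$ has a framing, indeed a surjective one.

\begin{Lemma}
Framed semistable modules of class $v$ have a fine moduli space $\F$. It is smooth and projective of dimension $N^2-\chi(v,v)$, and it surjects onto $\M$.
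\end{Lemma}
\begin{proof}
Let $GL(W)$ act on $R\times\Hom_\C(\C^N,W)$, which is affine over $\M$. The centre acts trivially on $R$ and with positive weight on the second factor. So the invariant functions come from $\M$, and the quotient $\F$ taken with respect to the character $\det$ is projective over $\M$.

We apply King's criterion \cite[Proposition 2.5]{King} over affine open subsets of $\M$. A one parameter subgroup has a limit at $(E,\alpha)$ exactly when its weight filtration $W_{\geq i}$ comes from a filtration $E_{\geq i}$ by balanced submodules and $\alpha$ factors through $E_{\geq0}$. If $\alpha$ is a framing then all weights are nonnegative, so their sum is positive unless the subgroup is trivial. If $\alpha$ is not a framing, a filtration with weights $0$ and $-1$ is destabilising. Hence the semistable points are the framed modules, and all of them are stable.

If an automorphism $\phi$ of $E$ fixes a framing, then $\ker(\phi-1)$ is balanced and contains its image, so $\phi=1$. The action on the stable locus is therefore free, and the lemma follows.
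\end{proof}

Let $\E$ be the universal module on $\F\times Z$. We write $\RHom(G,\E)$ for the perfect complex on $\F$ obtained by taking $\RHom$ along the fibres. In particular $\mathcal U=\RHom(A(-mH)^N,\E)$ is a vector bundle.

\begin{Prop}\label{PropPoint}
Let $p=(E,\alpha)\in\F$. There is a vector bundle $\T_p$ on $\F$, of rank $\dim\F$, such that
\[[\T_p]=[\mathcal U]-[\RHom(E,\E)]\qquad\text{and}\qquad c_{\rm top}(\T_p)=[p]\in\CH_0(\F).\]
\end{Prop}
\begin{proof}
Let $\T_p$ be the cone of $\alpha^*:\RHom(E,\E)\to\mathcal U$. At a point $(E',\alpha')$ the map $\Hom(E,E')\to\Hom(A(-mH)^N,E')$ is injective, because $\alpha$ is a framing. Also $\Ext^2(E,E')=0$. So $\T_p$ is a vector bundle of rank $N^2-\chi(v,v)$.

The universal framing gives a section of $\mathcal U$, and hence of $\T_p$. Consider a family $(E',\alpha')$ over an affine scheme. The section vanishes on it if and only if $\alpha'=\phi\alpha$ for some map $\phi$ from the constant family $E$ to $E'$. On each fibre $\phi$ is surjective, since $\alpha'$ is a framing, and so it is an isomorphism. Thus the zero scheme of the section is the reduced point $p$.
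\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $p=(E,\alpha)$ and $p'=(E',\alpha')$ be points of $\F$. By Lemma \ref{LemK}(i), $[E]-[E']=A\otimes V+\iota(\dd)$ with $\dd\in P_\Q$, and necessarily $\ch V=0$. The Chern character of $\RHom(A\otimes V,\E)$ in $H^*(\F,\Q)$ vanishes by Grothendieck--Riemann--Roch. That of $\RHom(\iota(\dd),\E)$ vanishes because $\ch\RHom(S_x,\E)$ is locally constant in $x$.

So $\T_p$ and $\T_{p'}$ have the same Chern classes in $H^*(\F,\Q)$. By Proposition \ref{PropPoint}, $p$ and $p'$ are homologous. Hence $\F$, and with it $\M$, is connected.
\end{proof}

\begin{Cor}\label{CorChow}
Suppose $Z$ is rational. Then $f(\M)$ lies in a translate of $P$, and points in the same fibre of $f$ have the same class in $\CH_0(\M)_\Q$.
\end{Cor}
\begin{proof}
The first assertion follows from Lemma \ref{LemK}(iii) and the connectedness of $\M$. If $f(E)=f(E')$, the same lemma gives $[E]=[E']$ in $K(A)$. Apply Proposition \ref{PropPoint} and push forward to $\M$.
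\end{proof}

\section{The Abel--Jacobi Map}\label{SecAJ}

Now let $A$ be del Pezzo, $H=-\nu K_A$ very ample, and $v$ coprime. Then $\M$ is a smooth irreducible projective variety. We begin with a result which is due to Hoffmann and Reede \cite{HR} for rank one modules on $\PP^2$.

\begin{Lemma}\label{LemDense}
The open set $\M^\circ\subset\M$ of locally projective modules is nonempty.
\end{Lemma}
\begin{proof}
A module $E$ fails to be projective at $z$ exactly when $\Ext^1(E,S)\neq0$ for some simple module $S$ at $z$. Fix $S$, and consider the locus in $\M$ where $\Ext^1(E,S)$ has a given dimension $b>0$. Since $\Ext^2(E,S)=0$, we have $a:=\dim\Hom(E,S)=\chi(E,S)+b$ there. The tangent space to this locus lies in the kernel of
\[\Ext^1(E,E)\to\Hom_\C\bigl(\Hom(E,S),\Ext^1(E,S)\bigr)=\Ext^1(E,S^a).\]
This map is induced by the evaluation map $E\to S^a$, which is surjective. Its kernel $E'$ is $\mu$-stable of the same slope as $E$, so $\Ext^2(E,E')=0$ and the displayed map is onto. The locus therefore has codimension at least $ab\geq\chi(E,S)+1$.

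By \eqref{EqPoint}, this bound is at least $3$ if $z\notin D$, where $\dim S=n\geq2$. It is at least $2$ if $z\in D$. Letting $z$ vary, we see that $\M\setminus\M^\circ$ has positive codimension.
\end{proof}

\subsection{Curves in the moduli space}

Let $B\to\M$ be a map from a smooth connected projective curve. By Tsen's theorem it comes from a family $\E$ on $B\times Z$. Write $p_Z$ for the projection to $Z$ and $\deg=c_1.H$, and put
\[w=\ch(Rp_{Z*}\E)-\chi(\OO_B)\,v .\]
We attach two numbers to the family:
\[\ell(\E)=\rk w\deg v-\rk v\deg w,\qquad a(\E)=\rk w\;\chi(v)-\rk v\;\chi(w).\]
Twisting $\E$ by a line bundle from $B$ changes $w$ by a multiple of $v$, so it changes neither number.

\begin{Lemma}\label{LemCan}
If $f$ is constant on $B$, then $-K_\M.B=\ell(\E)/\nu n^2$.
\end{Lemma}
\begin{proof}
Let $E$ be a closed fibre of $\E$. By Lemma \ref{LemK}(iii), the family $\E$ and the constant family $E$ have the same class over the algebraic closure of $\C(B)$. As we use rational coefficients, they have the same class over $\C(B)$. The localisation sequence then gives
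\[[\E]=[\OO_B]\boxtimes[E]+\sum_b[\C(b)]\boxtimes G_b\]
for finitely many $b\in B$ and $G_b\in K(A)$, and we have $\sum\ch G_b=w$.

The tangent space to $\M$ is $\Ext^1(E,E)$, so $K_\M.B$ is the degree of the complex $\RHom(\E,\E)$ on $B$. In $K(B)$ the dual of a point class is its negative, and products of point classes vanish. The degree is therefore $\chi(v,w)-\chi(w,v)$. Now use \eqref{EqSkew}.
\end{proof}

The next argument is an elementary case of the positivity lemma of \cite{BM}.

\begin{Lemma}\label{LemNef}
We have $\ell(\E)\geq0$.
\end{Lemma}
\begin{proof}
Twist $\E$ so that $R^1p_{Z*}\E=0$. Then $G=p_{Z*}\E$ is a torsion free module, and $\ch G$ differs from $w$ by a multiple of $v$. For sufficiently many distinct points $b_i$, the sheaf $p_{Z*}\E(-\sum b_i)$ is torsion free of rank zero, hence zero. So $G$ embeds in the $\mu$-semistable module $\bigoplus\E_{b_i}$. Thus $\rk v\deg G\leq\rk G\deg v$, which is the assertion.
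\end{proof}

\begin{Prop}\label{PropBig}
There is an ample $\Q$-divisor $\mathcal H$ on $\M$ such that $\ell(\E)\geq\mathcal H.B$ whenever the image of $B$ meets $\M^\circ$.
\end{Prop}
\begin{proof}
Write $w(j)=e^{jH}w$. On $B$, the determinant of the cohomology of $\E(jH)$ has degree $\chi(w(j))$. By Riemann--Roch,
\[\rk v\;\chi(w(j))=\rk w\;h(j)-a(\E)-j\ell(\E).\]
The degree of \eqref{EqAmple} on $B$, multiplied by $\rk v$, is therefore
\[\bigl(h(m')-h(m)\bigr)a(\E)+\bigl(mh(m')-m'h(m)\bigr)\ell(\E).\]
Hence there are an ample $\Q$-divisor $\mathcal H_0$ and a constant $c$, both independent of $B$, with
\begin{equation}\label{EqH}
\mathcal H_0.B=a(\E)+c\,\ell(\E).
\end{equation}

Suppose now that $B$ meets $\M^\circ$. As a sheaf on $B\times Z$, the family $\E$ has homological dimension at most one and is locally free outside a finite set. Thus $\mathcal Ext^1_\OO(\E,p_Z^*\omega_Z)$ has finite length, say $\epsilon$.

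The reflexive sheaf $\E'=\mathcal Hom_\OO(\E,p_Z^*\omega_Z)$ is a flat family of torsion free right $A$-modules. Each fibre agrees with the dual of $\E_b$ outside a finite set, so it is $\mu$-stable. Write $u\mapsto u^\dagger$ for the effect of $R\mathcal Hom_\OO(-,\omega_Z)$ on Chern characters. The fibres of $\E'$ have class $v'=v^\dagger$, and duality along $B$ gives
\[w'=-w^\dagger+\epsilon[{\rm pt}].\]
The operation $\dagger$ preserves $\rk$ and $\chi$, while $\deg u^\dagger=-\deg u+\rk u\;K_Z.H$. It follows that
\[\ell(\E')=\ell(\E),\qquad a(\E')=-a(\E)-\epsilon\rk v\leq-a(\E).\]

Apply \eqref{EqH} to the moduli space of semistable right modules of class $v'$. We obtain a constant $c'$, independent of $B$, with $a(\E')+c'\ell(\E')\geq0$. So $a(\E)\leq c'\ell(\E)$, and hence $\mathcal H_0.B\leq(c+c')\ell(\E)$. By Lemma \ref{LemNef} we may increase $c'$ until $c+c'>0$. Take $\mathcal H=\mathcal H_0/(c+c')$.
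\end{proof}

\subsection{The fibres}

\begin{proof}[Proof of Theorem \ref{ThmB}]
(i) Let $\Phi$ be a component of a general fibre of $f$. It is smooth, $K_\Phi=K_\M|_\Phi$, and it meets $\M^\circ$ by Lemma \ref{LemDense}. Lemmas \ref{LemCan} and \ref{LemNef} show that $-K_\Phi$ is nef. By Proposition \ref{PropBig}, the class $-\nu n^2K_\Phi-\mathcal H|_\Phi$ is nonnegative on every curve in $\Phi$ that meets $\M^\circ$. It is therefore pseudoeffective \cite{BDPP}, and $-K_\Phi$ is big.

A smooth projective variety with nef and big anticanonical bundle is rationally connected \cite{Zha}. The base of the Stein factorisation is finite over a subvariety of an abelian variety, so it contains no rational curves. This proves (i).

(ii) This is Corollary \ref{CorChow}.

(iii) Fix a locally projective $\mu$-stable module $E$ with the given rank and $c_1$. Choose integers $N_i\geq2g(\tD_i)$. Let $T$ parametrise the kernels of surjections $E\to\bigoplus S_x$, where $x$ runs through a general reduced divisor of degree $N_i$ on each $\tD_i$. The kernels are $\mu$-stable, with $c_2=c_2(E)+\sum N_in/e_i$. Since ${\rm Br}(Z)=0$ and period equals index \cite{dJ}, $n$ is the least common multiple of the $e_i$. Hence every large $c_2$ is obtained.

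The variety $T$ is irreducible. Its map to $\prod\Pic^{N_i}\tD_i$ is dominant with irreducible general fibre. By Lemma \ref{LemK}(ii), the algebraic closure of $\C(P)$ in $\C(T)$ is the function field of an abelian variety mapping to $P$ by an isogeny. The base of the Stein factorisation of $f$ is an intermediate cover, so it too is isogenous to $P$.
\end{proof}

\section{Line Bundles on the Order of Degree Three}\label{SecThree}

For the rest of the paper, $C\subset\PP^2$ is a smooth quartic and $\pi:\tC\to C$ is a connected \'etale cyclic triple cover. So $\tC$ has genus $7$, $\dim P=4$, and $1+\sigma+\sigma^2=0$ on $P$. We now write $H$ for the class of a line, and $\Theta$ for the theta class on each component of $\Pic\tC$.

By \cite{AM} and \cite{dJ}, the cover with a generator of its Galois group is the ramification of a unique division algebra over $\C(\PP^2)$, which has degree three. Let $A$ be a maximal order in it. Then $A$ is terminal, $K_A=-H/3$ and $c_1(A)=-12$. The local ideals $J$ come from a global invertible ideal, and
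\[A/J=\pi_*\OO_{\tC},\qquad J^3=A(-4H),\qquad\omega=J^{-2}(-3H)=J(H).\]
We take $\mathcal S=\OO_{\tC}$, so that $f(E)=E/JE$ when $E$ is a line bundle.

Write $E\langle j\rangle=\omega^{-j}\otimes E$. Then $E\langle3\rangle=E(H)$ and $J\otimes E=E\langle-4\rangle$. On a given moduli space, twisting changes $f$ by a power of $\sigma$ and a translation.

\subsection{Chern classes}

The simple module at the generic point of a curve has rank three over that curve. So every rank one module has $c_1\equiv-12\pmod3$. Twisting by $\langle1\rangle$ raises $c_1$ by $3$. Hence a torsion free rank one module has a unique twist $E$ with $\ch E=\ch A-k[{\rm pt}]$ for some integer $k$. For this twist, Lemma \ref{LemRR} gives
\begin{equation}\label{EqNum}
\chi(E,E)=\chi(A)-2k,\qquad\chi(E\langle j\rangle)=\chi(A)-k+\tfrac12j(j+1).
\end{equation}
Since $\Hom(E,E)=\C$ and $\Ext^2(E,E)=0$, we have $\chi(E,E)\leq1$. We must show that this bound is attained.

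\subsection{The minimal second Chern class}

\begin{Prop}\label{PropRigid}
If a nonempty Picard scheme $\M$ of $A$ consists entirely of line bundles, then it is a point.
\end{Prop}
\begin{proof}
\emph{Step 1: $K_\M$ is numerically equivalent to $\frac34f^*\Theta$.}
Let $\E$ be the family over a curve $B\to\M$. Put $\theta=f^*\Theta.B$, and let $r_j$ be the degree of $\RHom(\E,\E\langle j\rangle)$ on $B$. Then $r_0=K_\M.B$, and $r_{-1}=-r_0$ by Serre duality.

The line bundle $L=\E/J\E$ on $B\times\tC$ defines $f$. The quotient of $\mathcal Hom(\E,\E\langle j\rangle)$ by $\mathcal Hom(\E,\E\langle j-4\rangle)$ is $L^{-1}\otimes\sigma^{-j}_*L$, up to a line bundle from $\tC$. It has degree zero along $B$. The determinant of its cohomology therefore has degree $-f^*(\sigma^{-j}-1)^*\Theta.B$. Since $(\sigma-1)(\sigma^{-1}-1)=3$ on $P$, we get
\[r_j-r_{j-4}=\begin{cases}0&\text{if }3\mid j,\\-3\theta&\text{otherwise.}\end{cases}\]
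In particular $r_{-4}=r_0$ and $r_{-1}-r_{-13}=-6\theta$.

On the other hand, $r_{j+6}-2r_{j+3}+r_j$ is the degree of $\mathcal Hom(\E,\E\langle j\rangle)$ on $B\times\{z\}$ for a general point $z$. There it is the endomorphism bundle of a rank three bundle, so this degree is zero. Hence $r_{-1}-r_{-13}=4(r_{-1}-r_{-4})=-8r_0$, and $r_0=\frac34\theta$.

It follows that the general fibre of $f$ has numerically trivial canonical class. By Theorem \ref{ThmB} this fibre is finite. So $K_\M$ is big, and $\dim\M\leq\dim\Alb\M$.

\emph{Step 2: $\dim\Alb\M\leq2$.}
The map $\F\to\M$ is a fibration in projective spaces, so $\Alb\F=\Alb\M$. Let $L=\E/J\E$ on $\F\times\tC$, and let $L_x$ be its restriction to $\F\times\{x\}$. This bundle defines homomorphisms
\[f_*:\Alb\F\to P\subset\Pic^0\tC,\qquad\lambda:\Pic^0\tC\to\Pic^0\F,\]
which are dual to each other up to sign. Every member of $\E$ is locally projective, so Serre duality gives $[\RHom(S_x,\E)]=[L_{\sigma x}]$.

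Fix $p_0=(E_0,\alpha_0)\in\F$, and let $p=(E,\alpha)$ vary. By Lemma \ref{LemK}(iii), we have $[E]-[E_0]=\sum n_x[S_x]$, where $\sum n_xx=(1-\sigma)^{-1}(f(E)-f(E_0))$ in $P_\Q$. Write $c_1(L_{\sigma x})=l+a_x$ with $l$ fixed and $a_x\in\Pic^0\F$. Since $\sum n_x=0$, we have in the rational Chow ring
\[c(\T_p)=c(\T_{p_0})\prod_x\Bigl(1+\frac{a_x}{1+l}\Bigr)^{-n_x}.\]

A zero-cycle divisible by a product of two elements of $\Pic^0\F$ has trivial Albanese image, by the rigidity lemma. Let $\gamma$ be the one dimensional part of $c(\T_{p_0})/(1+l)$, and let $\beta:\Pic^0\F\to\Alb\F$ be intersection with $\gamma$. The map $\beta$ is self-dual, because $\gamma$ is a combination of curves and their Jacobians are self-dual. Put
\[\tau=\sigma(1-\sigma)^{-1}=(\sigma-1)/3\in\End(P)_\Q .\]
Proposition \ref{PropPoint} now shows that the Albanese image $y$ of $p-p_0$ satisfies $y=-\beta\lambda\tau f_*y$ modulo torsion. These points generate $\Alb\F$, so
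\[1=-\beta\lambda\tau f_*\quad\text{in }\End(\Alb\F)_\Q .\]

Thus $f_*$ is an isogeny onto its image $P'\subset P$. The endomorphism $u=-f_*\beta\lambda$ is self-adjoint for the intersection form on $H_1(\tC,\Q)$, and $u\tau$ is the identity on $U=H_1(P',\Q)$. For $y,y'\in U$ we get
\[(\tau y,y')=(\tau y,u\tau y')=(u\tau y,\tau y')=(y,\tau y').\]
The adjoint of $\sigma$ is $\sigma^{-1}$, so this says that $(\sigma-\sigma^{-1})U$ is orthogonal to $U$. But $\sigma-\sigma^{-1}$ is invertible on the nondegenerate eight dimensional space $H_1(P,\Q)$. Hence $\dim U\leq4$, as required.

\emph{Step 3.} We now know that $\dim\M\leq2$. If $\M$ is a curve, then by Steps 1 and 2 it has genus two. So $2=\frac34\deg f^*\Theta$, which is impossible because the degree is an integer.

If $\M$ is a surface, then $f$ maps it onto a translate of the abelian surface $P'$, with some degree $d$. By Theorem \ref{ThmB}(ii), the correspondence $1-\frac1df^*f_*$ kills $\CH_0(\M)_\Q$. It therefore kills all holomorphic forms, by the generalised Mumford theorem \cite[\S10.2]{Voi}. Every holomorphic form on $\M$ thus comes from $P'$, and $\chi(\OO_\M)=0$. This is impossible for a surface of general type.
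\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(i)]
Choose a torsion free rank one module $E$ with $\chi(E,E)$ maximal. By \eqref{EqPoint}, passing from a rank one module $F$ to $F^{**}$ raises $\chi(F,F)$ by $2\dim(F^{**}/F)$. So the Picard scheme containing $E$ consists of line bundles. By Proposition \ref{PropRigid} it is a point, and $\chi(E,E)=1$.

The module $E$ maps onto every simple module, again by \eqref{EqPoint}, so it is locally a progenerator. Replace $A$ by the Morita equivalent maximal order $\mathcal End(E)^{\rm op}$. Then $\chi(A)=1$, which means that $c_2(A)=62$.

Now \eqref{EqNum} shows that $\bPic_k$ is empty for $k<0$. For $k\geq0$ it contains the kernel of a surjection $A\to S_{x_1}\oplus\dots\oplus S_{x_k}$, where the $x_i$ are distinct. The rest follows from Theorem \ref{ThmA} and Lemma \ref{LemDense}.
\end{proof}

From now on we assume that $\chi(A)=1$. In particular $\bPic_0=\{A\}$.

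\section{Curves on the Order of Degree Three}\label{SecCurves}

\subsection{Lines and conics}

Let $\Gamma\subset\PP^2$ be a line or a smooth conic. A {\bf curve on $A$ over $\Gamma$} is an $A$-module $Q$ whose underlying sheaf is a rank three vector bundle on $\Gamma$. It is pure and generically simple, hence stable. The $\OO_{\tC}$-module $Q/JQ$ has finite length, and we denote its divisor by $\delta_Q$. Since $J\otimes Q\to Q$ is injective,
\[f(Q)=\OO(\delta_Q).\]
We also have $\delta_{Q\langle-1\rangle}=\sigma\delta_Q$ and $\chi(Q\langle-1\rangle)=\chi(Q)-\deg\Gamma$.

\begin{Lemma}\label{LemLattice}
The map $Q\mapsto\delta_Q$ is a bijection from the curves on $A$ over $\Gamma$, modulo tensoring by $\Pic\Gamma$, to the effective divisors $\delta$ on $\tC$ with $\pi_*\delta=\Gamma.C$.
\end{Lemma}
\begin{proof}
By Tsen's theorem $A\otimes\C(\Gamma)=M_3(\C(\Gamma))$, so $Q$ is an $A$-stable lattice in $\C(\Gamma)^3$. Modulo $\Pic\Gamma$, it is given by a lattice up to scaling at each point of $\Gamma$. Away from $C$ there is only one choice.

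Suppose $\Gamma$ meets $C$ at $z$ with multiplicity $\mu$, and let $t$ be a parameter on $\Gamma$ at $z$. The completion of $A|_\Gamma$ consists of the $3\times3$ matrices over $\C[[t]]$ whose entries below the diagonal are divisible by $t^\mu$. Its lattices are the columns $(t^{a_1},t^{a_2},t^{a_3})$ with $a_1\leq a_2\leq a_3\leq a_1+\mu$. Multiplication by $J$ gives the column $(t^{a_2},t^{a_3},t^{a_1+\mu})$.

So the multiplicities of $\delta_Q$ at the three points above $z$ are $a_2-a_1$, $a_3-a_2$ and $a_1+\mu-a_3$. These are arbitrary nonnegative integers with sum $\mu$, and they determine the lattice up to scaling.
\end{proof}

Let $\Sigma_c$ be the moduli space of stable modules with $\rk=0$, $c_1=3H$ and $\chi=c$. Its points are exactly the curves on $A$ over lines with $\chi=c$. Twisting identifies $\Sigma_c$ with $\Sigma_{c+1}$. By Theorem \ref{ThmA} and Lemma \ref{LemRR}, $\Sigma_c$ is a smooth irreducible projective surface.

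Let $V\subset\Sym^4\tC$ be the scheme-theoretic preimage of $|K_C|\subset\Sym^4C$. It is finite and flat of degree $81$ over $|K_C|$, which is the dual plane.

\begin{Prop}\label{PropV}
The surface $V$ is smooth. It has three connected components $V_0,V_1,V_2$, which $\sigma$ permutes cyclically and which map to distinct translates of $P$ in $\Pic^4\tC$. The map $Q\mapsto\delta_Q$ is an isomorphism $\Sigma_c\simeq V_c$. Moreover $c_2(V_c)=9$ and $\Theta^2.V_c=36$.
\end{Prop}
\begin{proof}
Let $\delta\in V$, with $\pi_*\delta$ the divisor of $\eta_0\in H^0(K_C)$. The normal space to $|K_C|$ at $\pi_*\delta$ is the annihilator of $\eta_0$ in $H^1(\OO_C)$. The image of the tangent space $T_\delta\Sym^4\tC$ in $H^1(\OO_C)$ is the annihilator of the space of forms $\eta\in H^0(K_C)$ such that $\pi^*\eta$ vanishes on $\delta$. All such forms vanish on a fixed divisor of degree at least $2$ on $C$, because $4>3$. Since $C$ is not hyperelliptic, they are multiples of $\eta_0$. So $\Sym^4\tC\to\Sym^4C$ is transverse to $|K_C|$, and $V$ is smooth.

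Tensoring with a line bundle of degree one on a line changes $\chi$ by $3$. By Lemma \ref{LemLattice}, the morphism $\Sigma_0\sqcup\Sigma_1\sqcup\Sigma_2\to V$ is therefore bijective, and hence an isomorphism. Twisting corresponds to $\sigma$. If $\sigma\delta-\delta$ lay in $P$, there would be a $\sigma$-invariant line bundle of degree $4$ on $\tC$. But invariant line bundles descend to $C$, so their degrees are divisible by $3$. The three translates are thus distinct.

The surfaces $V$ form a smooth family as $\tC\to C$ varies, so we may compute the Euler number for a general quartic. Its dual curve has $28$ nodes and $24$ cusps. The smooth part of the dual curve has Euler number $-84$, and the complement of the dual curve has Euler number $35$. Over a transverse line, a simple tangent, a bitangent and a flex line, $V$ has $81$, $54$, $36$ and $30$ points respectively. Hence
\[c_2(V)=35\cdot81-84\cdot54+28\cdot36+24\cdot30=27 .\]

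Finally, on a symmetric product let $\xi$ be the class of the divisors containing a given point. The class of $|K_C|$ in $\Sym^4C$ is $\xi^2-\xi\theta_C+\theta_C^2/2$ by \cite[Lemma VIII.3.2]{ACGH}. Write $\Theta=\theta_1+\theta_2$ according to the decomposition of $H^1(\tC,\Q)$ into its invariant and Prym parts. Then $\xi$ pulls back to $3\xi$ and $\theta_C$ to $3\theta_1$, and $\theta_1$ vanishes on $V$. On $\Sym^4\tC$, Macdonald's relations \cite{Mac} give
\[\xi^{4-i-j}\theta_1^i\theta_2^j=\frac{3!}{(3-i)!}\,\frac{4!}{(4-j)!}.\]
So $\Theta^2.V=9\theta_2^2(\xi^2-\xi\theta_1+\theta_1^2/2)=9(12-36+36)=108$. Divide both results by three.
\end{proof}

\subsection{Schoen surfaces}

Let $Y$ be a general curve of genus two. Let $X_Y$ be the normal crossing surface obtained by gluing $Y\times Y$ to the Jacobian of $Y$, identifying the diagonal with the theta divisor. Schoen \cite{Sch07} proved that the deformations of $X_Y$ are unobstructed, and that $X_Y$ smooths to minimal surfaces of general type with
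\[K^2=16,\qquad c_2=8,\qquad q=4,\qquad p_g=5 .\]
The smoothings lie in a single irreducible component of the moduli space, which has dimension four; see also \cite[\S2]{RRS}. The members of this component are the {\bf Schoen surfaces}.

\begin{Thm}\label{ThmSchoen}
Each $V_c$ is the blow-up of a Schoen surface at one point.
\end{Thm}
\begin{proof}
\emph{Step 1: a degeneration.}
Choose general points $y,y'\in Y$ and identify them. The result is a nodal plane quartic $C_0$. Take three copies $Y_0,Y_1,Y_2$ of $Y$, indexed modulo $3$, and glue $y'\in Y_i$ to $y\in Y_{i+1}$. This gives an \'etale cyclic triple cover $\tC_0\to C_0$. Let $C_t$ be a general pencil of quartics through $C_0$. Over an \'etale neighbourhood of $t=0$, the cover extends to a family $\tC_t\to C_t$ with smooth total space.

Consider the relative scheme of degree four line bundles on $\tC_t$ with norm $\omega_{C_t}$ and with multidegree $(2,1,1)$ when $t=0$. It is smooth over the base. The norm is an isomorphism between the one dimensional tori in $\Pic^0\tC_0$ and $\Pic^0C_0$. So the fibre at $0$ is
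\[\mathcal P_0=\{(a_0,a_1,a_2):a_0+a_1+a_2=K_Y+y+y'\}\simeq\Pic^1Y\times\Pic^1Y,\]
with coordinates $(a_1,a_2)$. This is proper and connected. After shrinking the base, the component $\mathcal P$ containing it is therefore smooth and projective. For $t\neq0$ its fibre $\mathcal P_t$ is a translate of the Prym variety. The polarisation $\Theta$ specialises to the sum of the pullbacks of the theta class of $Y$ by $a_0$, $a_1$ and $a_2$.

\emph{Step 2: the limit cycle.}
Let $\delta_0$ be a divisor on $\tC_0$ lifting a general line section of $C_0$. It extends to a family $\delta_t$ lifting the sections of $C_t$ by the same line.

If $\delta_0$ has multidegree $(2,1,1)$, then $\OO(\delta_t)$ is a local section of $\mathcal P$. Its limit $(a_1,a_2)$ is a general point of $Y\times Y$.

Suppose instead that $\delta_0=\delta'+\delta''$, where $\delta'$ and $\delta''$ have degree two on $Y_1$ and $Y_2$. Twisting by the divisor $-Y_0$ on the total space changes the multidegree from $(0,2,2)$ to $(2,1,1)$. So we again get a local section of $\mathcal P$. Its limit $(\delta'-y,\delta''-y')$ is a general point of the abelian surface $a_1+a_2=K_Y$.

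By Proposition \ref{PropV}, for $t\ne0$ exactly one of the surfaces $V_c$ maps to $\mathcal P_t$. Call its image $W_t$, and let $\mathcal W\subset\mathcal P$ be the closure of the union of the $W_t$. We have just shown that $\mathcal W_0$ contains
\[X=(Y\times Y)\cup\{a_1+a_2=K_Y\}.\]
The two components meet scheme-theoretically in the graph of the hyperelliptic involution. Applying this involution to one factor shows that $X\simeq X_Y$.

On $Y\times Y$, with fibre classes $F_1,F_2$ and diagonal $\Delta$, the polarisation is
\[2F_1+2F_2+(3F_1+3F_2-\Delta),\]
whose square is $28$. On the abelian surface it is twice the theta class, whose square is $8$. Thus $\Theta^2.X=36=\Theta^2.V_c$. It follows that $V_c\to W_t$ is birational, and that $\mathcal W_0$ is generically reduced with support $X$.

\emph{Step 3: the normalisation of $\mathcal W$ is a smoothing of $X$.}
Let $\mathcal X$ be the normalisation. The fibre $\mathcal X_0$ is a generically reduced Cartier divisor on a normal threefold, so it is reduced. Its two components are finite and birational over the smooth components of $X$, so they are isomorphic to them.

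The fibre $\mathcal X_0$ is connected, and by Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} its components meet along a curve. Their intersection is a closed subscheme of the reduced irreducible double curve of $X$, so it is the whole double curve. Hence $\mathcal X_0\simeq X$.

Near a point of the double curve, $\mathcal X$ has an equation $z_1z_2=g(z_3,t)$, where $g\neq0$ by normality. Let $t^b$ be the largest power of $t$ dividing all these functions $g$. The coefficients of $t^b$ define a nonzero section of $\mathcal Ext^1(\Omega_X,\OO_X)$. This sheaf is the product of the two normal bundles of the double curve, namely $K_Y\otimes K_Y^{-1}=\OO_Y$. The section therefore vanishes nowhere, so $g$ is $t^b$ times a unit. Thus $\mathcal X_t$ is smooth for small $t\neq0$, and is a Schoen surface. The birational morphism $V_c\to\mathcal X_t$ is a single blow-up, because $c_2(V_c)=9$.

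\emph{Step 4.}
The parameter space of the covers $\tC\to C$ is irreducible, since monodromy is transitive on the nonzero elements of $H^1(C,\mathbb Z/3)$. The covers treated so far are Zariski dense in it, as the pencil was general. The surfaces $V_c$ form a smooth family. By the invariance of plurigenera they are all of general type, and their minimal models define a morphism to the moduli space. Its image lies in Schoen's component, and the Euler numbers again show that there is a single blow-up.
\end{proof}

\section{The Link}\label{SecLink}

We pass between curves and line bundles by means of exact sequences
\begin{equation}\label{EqLink}
0\longrightarrow A\longrightarrow E\langle d\rangle\longrightarrow Q\longrightarrow0 .
\end{equation}

\begin{Lemma}\label{LemLink}
\begin{itemize}
\item[(i)] A nonsplit extension of a curve $Q$ on $A$ by the module $A$ is torsion free.
\item[(ii)] The cokernel of a nonzero map from $A$ to a torsion free rank one module has no nonzero submodule of finite length.
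\end{itemize}
\end{Lemma}
\begin{proof}
By Serre duality, $\Ext^1(T,A)=0$ when $T$ has finite length. This gives (ii). For (i), a nonzero torsion submodule $Q'$ of the extension would embed in $Q$ with a quotient of finite length. The extension class would vanish on $Q'$, and so it would come from $\Ext^1(Q/Q',A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(ii)]
Let $Q\in\Sigma_0$. Then $\chi(Q,A)=\chi(Q\langle-1\rangle)=-1$ and $\Hom(Q,A)=0$. Suppose there is a nonzero map $A\to Q\langle-1\rangle$. Its image has Euler characteristic $k\leq-1$. By \eqref{EqNum} its kernel is a twist of a point of $\bPic_k$, which is empty. So $\Ext^2(Q,A)=0$, and $\Ext^1(Q,A)$ is one dimensional.

By Lemma \ref{LemLink}(i) and \eqref{EqNum}, the nonsplit extension has the form \eqref{EqLink} with $d=1$ and $E\in\bPic_1$. This defines a morphism
\[\rho:\Sigma_0\to\bPic_1 .\]
By Lemma \ref{LemLink}(ii), its fibre over $E$ is the bijective image of the projective space of $H^0(E\langle1\rangle)$. This space is nonempty, since $\chi(E\langle1\rangle)=1$ and $H^2(E\langle1\rangle)=\Hom(E\langle1\rangle,A\langle-1\rangle)^*=0$. Thus $\rho$ is a birational morphism of smooth surfaces.

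The map $\rho$ is not an isomorphism. Indeed, in the same way $h^0(A\langle1\rangle)\geq2$, so there are independent maps $s_1,s_2:A\langle-1\rangle\to A$. The cokernel of $(s_1,s_2):A\langle-1\rangle\to A^2$ is an extension of ${\rm coker}\,s_1\in\Sigma_0$ by $A$. It is nonsplit because $s_2$ is not a multiple of $s_1$, and it has two independent sections. So $\rho$ contracts a curve. By Proposition \ref{PropV} and Theorem \ref{ThmSchoen}, $\bPic_1$ is the minimal model of $V_0$, and is a Schoen surface.

Up to an automorphism of the target, $f\rho$ is the map $\delta\mapsto\OO(\delta)$ on $V_0$. Its fibres are complete linear systems, so $f$ has connected fibres. The canonical class of $\bPic_1$ is nef. By Lemma \ref{LemCan} and Proposition \ref{PropBig}, a curve contracted by $f$ can therefore contain no line bundle. The remaining points of $\bPic_1$ have double dual $A$, so they form the irreducible curve of ideals $\ker(A\to S_x)$. On this curve $f$ is $x\mapsto f(A)+\sigma x-x$, which is not constant. Hence $f$ is injective.

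The image of this last curve generates $P$, and $q(\bPic_1)=4$, so $\Alb\bPic_1$ is isogenous to $P$. To see that the general Schoen surface occurs, it remains to check that $P$ has four moduli. Let $\varepsilon$ be the $3$-torsion line bundle defining $\tC$. The rank of the differential of the Prym map is that of the multiplication map
\[H^0(K_C\otimes\varepsilon)\otimes H^0(K_C\otimes\varepsilon^{-1})\to H^0(K_C^2);\]
compare \cite{Fab}. If $K_C\otimes\varepsilon$ has a base point then $\varepsilon=\OO(z-z')$, and $C$ is a triple cover of $\PP^1$ with two points of total ramification. Such curves have at most five moduli. For general $C$, the base point free pencil trick therefore identifies the kernel with $H^0(\varepsilon^{-2})=0$. So the rank is four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(iii) and (iv)]
Let $\mathcal Q$ be the moduli space of curves on $A$ over smooth conics with $\chi=1$. It is open in the moduli space of semistable modules of that class, so it is irreducible by Theorem \ref{ThmA}. Let $V'\subset\Sym^8\tC$ be the preimage of $|2K_C|$. It is finite and flat over $|2K_C|$, which is the space of conics.

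By Lemma \ref{LemLattice}, the map $Q\mapsto\delta_Q$ is injective on $\mathcal Q$. Let $V''$ be the closure of its image. Twisting changes $\chi$ by $2$, and $\Pic\Gamma$ changes it by multiples of $3$. Hence
\[V'=V''\cup\sigma V''\cup\sigma^2V''.\]
Every line bundle of degree $8$ on $\tC$ is effective, so $V'$ maps onto $\Nm^{-1}(K_C^2)$. Therefore $V''$ dominates a translate of $P$. A general $\delta\in V''$ lies on no other component of $V'$, so the fibre of $V''$ through it is the whole linear system $|\delta|$. Thus $f$ maps $\mathcal Q$ dominantly to a translate of $P$, with irreducible general fibre.

For $Q\in\mathcal Q$ we have $\chi(Q,A)=\chi(Q\langle-1\rangle)=-1$, so $\Ext^1(Q,A)\neq0$. Let $T$ be the projective bundle of nonsplit extensions over a dense open subset of $\mathcal Q$. By Lemma \ref{LemLink}(i) and \eqref{EqNum}, these extensions have the form \eqref{EqLink} with $d=2$ and $E\in\bPic_2$. We obtain maps
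\[T\longrightarrow\bPic_2\stackrel{f}{\longrightarrow}P\]
whose composite is dominant with irreducible general fibre. Since $\bPic_2$ is irreducible of dimension $4=\dim P$, the map $f$ is birational. This proves (iii).

For $k\geq3$, fix distinct points $x_1,\dots,x_{k-2}$ of $\tC$. Send a line bundle $E\in\bPic_2$ to the kernel of $E\to E/JE\to\bigoplus S_{x_i}$. This changes $f$ by a fixed translation, so by (iii) it gives a rational section of $f:\bPic_k\to P$. As $\bPic_k$ is smooth and irreducible, $f$ is surjective with connected fibres. Theorem \ref{ThmB}(i) now gives (iv).
\end{proof}

\end{document}
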